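\documentclass[twocolumn,notitlepage,amsmath,amssymb,pra,aps,10pt]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Floquet ring potential for ultracold atoms without time-averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a ring trap for ultracold atoms made from a static quadrupole field and one uniform axial field that is switched periodically between four values. It needs no light and no slow time-averaging field. The spin dynamics is solved exactly, which gives the radius, the spin gap and both trap frequencies in closed form. As the gap is made small, the design attains a sharp bound on the confinement of any ring formed by opening a quasienergy crossing with uniform fields. If every required separation of timescales is held to a factor $K$, the mean trap frequency exceeds that of the optimal time-averaged adiabatic potential by $(K/2)^{1/3}$. For $^{87}$Rb in a gradient of 410~G/cm we predict trap frequencies of 1.1 and 2.2~kHz at a radius of 10~$\mu$m. Trapping is proved from the full single-atom Schr\"odinger equation for times longer than any inverse power of the adiabatic parameter. A scheme for levelling and stirring the ring is also given.
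\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A ring trap imposes periodic boundary conditions on a quantum gas. Large rings serve as waveguides for matter-wave interferometry \cite{gupta,navez}. Small rings support persistent currents \cite{ryu}, and with tight enough confinement they would give access to one-dimensional superfluids on a closed loop \cite{degoer}. Magnetic potentials from distant coils are attractive for both purposes because they are exceptionally smooth \cite{pandey}.

A Bose-Einstein condensate fills a ring only if its chemical potential exceeds the variation of the potential along the circumference. In the Thomas-Fermi regime \cite{morizot}
\begin{equation}
\mu=\hbar\bar\omega\sqrt{\frac{2a_sN}{\pi r_0}},
\label{eq:mu}
\end{equation}
for $N$ atoms of scattering length $a_s$ in a ring of radius $r_0$, with $\bar\omega=\sqrt{\omega_r\omega_z}$ formed from the radial and axial trap frequencies. One therefore wants $r_0$ small and $\bar\omega$ large.

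Lesanovsky and von Klitzing proposed making a ring by shaking a rf dressed quadrupole trap along its axis at an audio frequency $\omega_T$ \cite{lesanovsky}. Sherlock \emph{et al.} realised this time-averaged adiabatic potential (TAAP) with radii from 50 to 262~$\mu$m \cite{sherlock}. Their large rings held atoms for over 11~s, but Landau-Zener losses emptied the smallest in under 0.5~s. They set $r_0\approx50~\mu$m and $\bar\omega\approx2\pi\times500$~Hz as a goal. Later TAAP experiments concentrated on large waveguides \cite{navez,pandey}, with for example $r_0=443~\mu$m and trap frequencies of 85 and 46~Hz. On paper the tightest TAAP ring is the one of Refs.~\cite{lesanovsky,navez} in which the rf frequency and amplitude are also modulated. Even this design must fit the modulation between the atomic motion and the spin gap $\Omega$,
\begin{equation}
\bar\omega\ll\omega_T\ll\Omega .
\label{eq:hierarchy}
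\end{equation}
Since $\bar\omega\propto\Omega^{-1/2}$, the large gap that this demands weakens the trap.

Previous ways of avoiding the modulation have other costs. Light sheets can provide the axial confinement \cite{morizot,heathcote}, and have given a 23~$\mu$m ring with frequencies of 0.64 and up to 2.7~kHz \cite{degoer}, but they need alignment and add optical defects. A ring-shaped quadrupole field can be dressed \cite{fernholz}, but this needs a dedicated field geometry. An annular minimum can form on the dressed shell itself \cite{chakraborty}, but it is held along the shell only by gravity and the variation of the rf coupling.

The trap proposed here removes $\omega_T$ while keeping an ordinary quadrupole and a single uniform drive. A fast axial square wave makes the quasienergies of the spin cross on a circle, with a splitting that grows linearly both radially and axially. A small distortion of the waveform then opens a gap, as the bias field does in an Ioffe-Pritchard trap \cite{pritchard}. The atoms see a stationary potential, and Eq.~(\ref{eq:hierarchy}) reduces to $\bar\omega\ll\Omega$. The work is theoretical throughout.

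Several ingredients are known from other contexts. Conical intersections of quasienergies have been studied as functions of the drive parameters of a two-level system \cite{kohler,kohler2}. Reversing a drive to undo a precession is the idea of the rotary echo \cite{solomon}, and we analyse it with average Hamiltonian theory \cite{haeberlen}. Half turns about different axes are a standard way to produce an Aharonov-Anandan phase \cite{aa,suter}, and such sequences are known to tolerate amplitude errors \cite{ichikawa}. To our knowledge these ideas have not been used to make a ring trap.

Section \ref{sec:theory} derives the potential and the bound on its strength. Section \ref{sec:results} gives parameters for $^{87}$Rb, compares them with the TAAP and treats imperfections. Levelling and stirring are the subject of section \ref{sec:rotation}, and section \ref{sec:outlook} concludes. The Appendix contains the proof of confinement.

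\section{Theory}
\label{sec:theory}

Consider an atom of mass $M$ and spin $F$ in the linear Zeeman regime, with Hamiltonian
\begin{equation}
H=\frac{\mathbf p^2}{2M}+Mgz+\hbar\,\mathbf b(\mathbf r,t)\cdot\mathbf F .
\label{eq:H}
\end{equation}
The magnetic field, in units of angular frequency and in cylindrical coordinates $(\rho,\varphi,z)$, is
\begin{equation}
\mathbf b=\alpha\rho\,\mathbf e_\rho+[f(t)-2\alpha z]\,\mathbf e_z .
\label{eq:b}
\end{equation}
Here $\alpha=|g_F|\mu_BB_q'/\hbar$ is set by the radial quadrupole gradient $B_q'$, and the drive $f(t)$ has period $T=2\pi/\omega_d$. The sign of $g_F$ is absorbed into the direction of the coil currents.

At a fixed position, one period rotates the spin through some angle $\varepsilon T$. The quasienergies \cite{shirley} are then $m\hbar\varepsilon$ modulo $\hbar\omega_d$, with $m=-F,\dots,F$. A slowly moving atom in the state $m=F$ sees the potential
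\begin{equation}
U(\mathbf r)=F\hbar\,\varepsilon(\rho,z)+Mgz .
\label{eq:U}
\end{equation}
This statement is made precise at the end of the section. The angle is the same for every $F$, so it can be calculated with Pauli matrices. We use local axes $(x,y,z)$ along $(\mathbf e_\rho,\mathbf e_\varphi,\mathbf e_z)$ and omit gravity for the moment.

Choose a radius $r_0$ and put $\Delta=\alpha r_0$. The drive takes four successive values $f_j$ for times $\tau_j$,
\begin{equation}
f_j=\Delta\tan\psi_j,\qquad \tau_j=\frac{\pi\cos\psi_j}{\Delta},
\label{eq:steps}
\end{equation}
where, for $0\le\psi<\pi/2$ and a small angle $\chi>0$,
\begin{equation}
(\psi_1,\psi_2,\psi_3,\psi_4)=(\psi+\chi,\ \psi-\chi,\ -\psi+\chi,\ -\psi-\chi).
\label{eq:angles}
\end{equation}
The period is $T=4\pi\cos\psi\cos\chi/\Delta$. On the circle $\rho=r_0$, $z=0$ the field in step $j$ has magnitude $\Delta/\cos\psi_j$ and direction $\mathbf a_j=(\cos\psi_j,0,\sin\psi_j)$. Each step is therefore exactly half a Larmor turn, with propagator $-i\,\mathbf a_j\cdot\boldsymbol\sigma$. Because
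\begin{equation}
(\mathbf a_2\cdot\boldsymbol\sigma)(\mathbf a_1\cdot\boldsymbol\sigma)=e^{-i(\psi_1-\psi_2)\sigma_y},
\label{eq:pair}
\end{equation}
and likewise for steps 3 and 4, the propagator over a period is $e^{-4i\chi\sigma_y}$. This is a rotation by $8\chi$ about $\mathbf e_\varphi$, so the gap on the circle is exactly
\begin{equation}
\Omega=\frac{8\chi}{T}=\frac{4\chi}{\pi}\,\omega_d .
\label{eq:gap}
\end{equation}
It is the same at every azimuth. The trapped spin points along
\begin{equation}
\mathbf n(t)=\cos\Lambda\,\mathbf e_\varphi+\sin\Lambda\,(-\sin\psi_j\,\mathbf e_\rho+\cos\psi_j\,\mathbf e_z),
\label{eq:n}
\end{equation}
where $\Lambda(t)$ increases uniformly from $(j-1)\pi$ to $j\pi$ during step $j$. Since $\mathbf n\cdot\mathbf b=0$ at all times, the gap is a purely geometric phase per period.

At a general point, let the field $\mathbf b_j$ in step $j$ make an angle $\vartheta_j$ with the horizontal, and write $c_j=\cos(|\mathbf b_j|\tau_j/2)$ and $s_j=\sin(|\mathbf b_j|\tau_j/2)$. We multiply the four propagators and take half the trace. The axes are coplanar, so terms with an odd number of Pauli matrices drop out, leaving
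\begin{align}
\cos\frac{\varepsilon T}{2}={}&c_1c_2c_3c_4+s_1s_2s_3s_4\cos\Phi\nonumber\\
&-\sum_{j<k}s_js_kc_lc_n\cos(\vartheta_j-\vartheta_k).
\label{eq:trace}
\end{align}
Here $\Phi=\vartheta_1-\vartheta_2+\vartheta_3-\vartheta_4$, and $l,n$ are the two indices other than $j,k$. Equation (\ref{eq:trace}) gives the potential everywhere, with no rotating-wave approximation.

We now take $\psi=\pi/4$, which will prove to be the best choice, and expand about the circle. Define $X=(\rho-r_0)/r_0$, $Z=-2z/r_0$ and
\begin{equation}
w_j=\tfrac12(X+iZ)(1+e^{-2i\psi_j}).
\end{equation}
Then $\alpha\rho+i(f_j-2\alpha z)=(\Delta+if_j)(1+w_j)$, so that
\begin{equation}
\vartheta_j=\psi_j+\mathrm{Im}\ln(1+w_j),\qquad |\mathbf b_j|\tau_j=\pi|1+w_j| .
\end{equation}
The angles satisfy $\psi_3=\psi_1-\pi/2$ and $\psi_4=\psi_2-\pi/2$. It follows that $\sum_j(-1)^{j-1}w_j=0$ and $\sum_j(-1)^{j-1}w_j^2=i(X+iZ)^2\sin4\chi$, and hence to second order
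\begin{equation}
\Phi=4\chi-\tfrac12(X^2-Z^2)\sin4\chi .
\label{eq:Phi}
\end{equation}
With $u_j=\mathrm{Re}\,w_j$ we have $c_j=-\pi u_j/2$ to first order and $s_j=1-\pi^2u_j^2/8$ to second order. Writing $C=\cos2\chi$ and $S=\sin2\chi$, Eq.~(\ref{eq:trace}) becomes
\begin{align}
\cos\frac{\varepsilon T}{2}={}&\cos\Phi-\frac{\pi^2}{8}\cos4\chi\sum_ju_j^2\nonumber\\
&-\frac{\pi^2}{4}\big[C(u_1u_2+u_3u_4)+S(u_1u_4-u_2u_3)\big],
\label{eq:second}
\end{align}
up to cubic terms. The four real parts are $2u_{1,4}=(1-S)X\pm CZ$ and $2u_{2,3}=(1+S)X\pm CZ$, which give
\begin{align}
\textstyle\sum_ju_j^2&=(1+S^2)X^2+C^2Z^2,\nonumber\\
u_1u_2+u_3u_4&=\tfrac12C^2(X^2+Z^2),\nonumber\\
u_1u_4-u_2u_3&=-SX^2 .
\end{align}
There is no linear term, so the circle is a stationary point of $\varepsilon$. Collecting the quadratic terms,
\begin{equation}
\cos\frac{\varepsilon T}{2}=\cos4\chi-\frac{\pi^2}{8}(1+C)(PX^2+QZ^2),
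\label{eq:PQexp}
\end{equation}
with
\begin{align}
P&=(2-C)(2C^2+C-2)-\frac{16}{\pi^2}C^2(1-C),\nonumber\\
Q&=C^2(2C-1)+\frac{16}{\pi^2}C^2(1-C).
\end{align}
Both tend to 1 as $\chi\to0$. For $\chi\le\pi/16$, that is $\Omega\le\omega_d/4$, we have $C>0.92$ and so $P>0.4$ and $Q>0.7$. The circle is then a strict transverse minimum.

Using $T^2=4\pi^2(1+C)/\Delta^2$ and Eq.~(\ref{eq:gap}), we invert Eq.~(\ref{eq:PQexp}) to find
\begin{equation}
\varepsilon=\Omega+\frac{4\chi}{\sin4\chi}\,\frac{\alpha^2}{8\Omega}\big[P(\rho-r_0)^2+4Qz^2\big]+\dots
\end{equation}
The radius and trap frequencies are therefore
\begin{gather}
r_0=\frac{\sqrt2\,\omega_d\cos\chi}{\alpha},\nonumber\\
\omega_r=\frac{\omega_0}{2}\sqrt{\frac{4\chi P}{\sin4\chi}},\qquad
\omega_z=\omega_0\sqrt{\frac{4\chi Q}{\sin4\chi}},
\label{eq:main}
\end{gather}
where $\omega_0=\alpha\sqrt{F\hbar/M\Omega}$ is the radial frequency of a dressed quadrupole trap with the same gap. The drive frequency sets the radius, and $\chi$ independently sets the confinement.

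One may ask whether a different waveform would do better. Consider any spatially uniform periodic drive, of any polarisation, for which the quasienergies cross on a horizontal circle centred on the axis. At a point of this circle let $R(t)$ be the rotation of the spin, so that $R(T)=1$. A small extra field $\delta\mathbf b(t)$ changes the one-period rotation vector to $T\langle R^{\mathsf T}\delta\mathbf b\rangle$ at first order, where the brackets denote an average over the period \cite{haeberlen}. A displacement $\mathbf x$ and a small change of the drive thus give
\begin{equation}
\varepsilon\simeq|AG\mathbf x+\mathbf b_I|,\qquad A=\langle R^{\mathsf T}\rangle ,
\label{eq:linear}
\end{equation}
where $G=\alpha\,\mathrm{diag}(1,1,-2)$ and $\mathbf b_I$ is the contribution of the change of drive.

The crossing persists along the circle, so $A\mathbf e_\varphi=0$ and the singular values of $A$ are $d_1,d_2,0$. When $d_1d_2>0$, the part of $\mathbf b_I$ in the range of $A$ only shifts the ring, and the perpendicular part has length $\Omega$. The map $AG$ multiplies areas in the $\rho z$ plane by $2\alpha^2d_1d_2$. The geometric mean of the two principal trap frequencies is then given by $\bar\omega^2=2d_1d_2\,\omega_0^2$.

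Now write $A=O_1\,\mathrm{diag}(d_1,d_2,0)\,O_2$. The orthogonal factors can be taken as proper rotations because the last singular value vanishes. The diagonal matrix is then an average of rotations. Every rotation $O$ satisfies $O_{11}+O_{22}-O_{33}\le1$ \cite{horn}, since $O\,\mathrm{diag}(-1,-1,1)$ is also a rotation and has trace at least $-1$. Averaging gives $d_1+d_2\le1$, and so to leading order in the gap
\begin{equation}
\bar\omega\le\omega_0/\sqrt2 .
\label{eq:bound}
\end{equation}
Equation (\ref{eq:main}) attains this bound as $\chi\to0$. It reaches 98\% of $\omega_0/\sqrt2$ at $\Omega=\omega_d/10$.

Other values of $\psi$ change the aspect ratio. At $\chi=0$ each half period is one full turn about $(\cos\psi,0,\pm\sin\psi)$. A full turn averages to the projector on its axis, so $A=\mathrm{diag}(\cos^2\psi,0,\sin^2\psi)$ and $d_1+d_2=1$ for every $\psi$. Equation (\ref{eq:gap}) supplies $\mathbf b_I=\Omega\,\mathbf e_\varphi$. For small $\chi$, and close to the ring,
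\begin{equation}
\varepsilon\simeq\sqrt{\Omega^2+\alpha^2(\rho-r_0)^2\cos^4\psi+4\alpha^2z^2\sin^4\psi}\,.
\label{eq:IP}
\end{equation}
This is the transverse potential of an Ioffe-Pritchard trap, with $\omega_r=\omega_0\cos^2\psi$ and $\omega_z=2\omega_0\sin^2\psi$. The cross section is round for $\tan^2\psi=1/2$, where both frequencies equal $2\omega_0/3$.

Gravity enters through $\eta=Mg/F\hbar\alpha$. The minimum found above is nondegenerate, so it survives for small $\eta$. For $\psi=\pi/4$ and small $\chi$, minimising Eq.~(\ref{eq:U}) with Eq.~(\ref{eq:IP}) shows that it survives for all $\eta<1$. The ring sags by $\eta\Omega/(\alpha\sqrt{1-\eta^2})$, and $\omega_r$ and $\omega_z$ are multiplied by $(1-\eta^2)^{1/4}$ and $(1-\eta^2)^{3/4}$ respectively.

It remains to justify the use of $U$ as a potential. The adiabatic parameter is $\xi=(\hbar/M\omega_dr_0^2)^{1/2}$, which at fixed $\psi$ and $\chi$ is proportional to $\omega_0/\Omega$. Suppose that $U$ has a nondegenerate minimum in the $\rho z$ plane, at which $0<2F\varepsilon<\omega_d$. Fix $\psi$, $\chi$, $\eta$ and the total angular momentum about the axis. The Appendix shows that for each integer $\nu\ge1$ and all small $\xi$ there is a normalised $T$-periodic state $\Psi_\nu(t)$, localised on the ring, with the following property. The exact solution $\Psi(t)$ for the Hamiltonian (\ref{eq:H}) that starts from $\Psi_\nu(0)$ obeys
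\begin{equation}
\|\Psi(t)-e^{-iEt/\hbar}\Psi_\nu(t)\|\le C_\nu\,\xi^{\nu}(\omega_dt+2\pi)
\label{eq:lifetime}
\end{equation}
for all $t\ge0$, with $E$ real and $C_\nu$ independent of $\xi$ and $t$. To leading order $\Psi_\nu$ is the transverse ground state of $U$ times the local Floquet spinor. The storage time thus grows faster than any power of $\Omega/\omega_0$.

\section{Implementation and Results}
\label{sec:results}

Table \ref{tab:designs} evaluates Eq.~(\ref{eq:main}) for $^{87}$Rb in $F=1$ at $B_q'=410$~G/cm, the largest gradient used in Ref.~\cite{sherlock}. Then $\alpha=2\pi\times28.7$~kHz/$\mu$m and $\eta=0.075$, so gravity changes the frequencies by less than 1\% and is left out. In design A the axial field runs through $0.47$, $0.34$, $-0.34$ and $-0.47$~G, for $1.15$, $1.35$, $1.35$ and $1.15~\mu$s. These fields are weaker than the 0.8~G dressing field of Ref.~\cite{sherlock}, although they need a broadband coil driver. The quadratic Zeeman shift at the ring is below 30~Hz.

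\begin{table}[t]
\caption{\label{tab:designs}Calculated parameters for $^{87}$Rb, $F=1$, at 410~G/cm with $\psi=\pi/4$. The drive field takes the values $B_1,B_2,-B_2,-B_1$. The last row is the limit (\ref{eq:compare}) for an optimal TAAP with the same margin $K$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & A & B & C\\
\hline
$\omega_d/2\pi$ (kHz) & 200 & 300 & 1000\\
$\chi$ & $\pi/40$ & $\pi/40$ & $\pi/160$\\
$B_1$ (G) & 0.47 & 0.71 & 2.10\\
$B_2$ (G) & 0.34 & 0.52 & 1.94\\
$\Omega/2\pi$ (kHz) & 20 & 30 & 25\\
$r_0$ ($\mu$m) & 9.8 & 14.7 & 49.3\\
$\omega_r/2\pi$ (kHz) & 1.06 & 0.87 & 0.98\\
$\omega_z/2\pi$ (kHz) & 2.17 & 1.78 & 1.96\\
$\bar\omega/2\pi$ (kHz) & 1.52 & 1.24 & 1.38\\
$K=\Omega/\bar\omega$ & 13 & 24 & 18\\
$\bar\omega_{\rm TAAP}/2\pi$ (kHz) & 0.82 & 0.55 & 0.66\\
\end{tabular}
\end{ruledtabular}
\end{table}

Design A has one fifth of the radius and three times the mean frequency of the goal set in Ref.~\cite{sherlock}. By Eq.~(\ref{eq:mu}) this raises the chemical potential sevenfold at fixed atom number. It is also smaller than the light-sheet ring of Ref.~\cite{degoer} and has a higher $\bar\omega$, though at about twice the gradient. Design C shows that similar confinement is available at 50~$\mu$m.

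The more demanding comparison is with the optimal TAAP. For $F=1$ and modulation index $\beta$, its frequencies are \cite{lesanovsky,navez}
\begin{equation}
\omega_r=\frac{\omega_0}{(1+\beta^2)^{1/4}},\qquad
\omega_z=2\omega_0\sqrt{1-\frac{1}{\sqrt{1+\beta^2}}}\,.
\end{equation}
The mean frequency peaks at $\bar\omega=\omega_0$ for $\beta=\sqrt3$, where $\omega_z=2\omega_r$ as in our ring. At equal gap the TAAP is therefore the tighter trap, by $\sqrt2$. Our advantage is that the gap can be much smaller.

Let each strong inequality be required to hold by a factor $K$. The TAAP then needs $\Omega\ge K^2\bar\omega$, whereas our ring needs only $\Omega=K\bar\omega$. Write $\omega_0^2=\omega_q^3/\Omega$, where $\omega_q=(\hbar\alpha^2/M)^{1/3}$ is $2\pi\times4.58$~kHz here. For small $\chi$,
\begin{equation}
\bar\omega_{\rm TAAP}\le\frac{\omega_q}{K^{2/3}},\qquad
\bar\omega=\frac{\omega_q}{(2K)^{1/3}} .
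\label{eq:compare}
\end{equation}
The gain is at least $(K/2)^{1/3}$. It is about a factor of two in Table \ref{tab:designs}, and it grows without limit as the margin is increased. Reference \cite{lesanovsky} quotes a maximum of 1.3~kHz at 400~G/cm. That figure rests on a Landau-Zener criterion for a thermal cloud, so it cannot be set directly against the table.

Micromotion is also very small. At leading order the instantaneous force on the atoms is the same across the width of the ring. It has magnitude at most $2F\hbar\alpha$, zero mean once gravity is included, and frequencies of at least $\omega_d$. The rms displacement is therefore at most $2F\hbar\alpha/M\omega_d^2$. This is below 0.2~nm for design A, whose axial oscillator length is 230~nm.

We have not evaluated the constants in Eq.~(\ref{eq:lifetime}), so it does not give a lifetime in seconds. An estimate can be taken from the static Ioffe-Pritchard trap, whose form Eq.~(\ref{eq:IP}) shares. For the $F=1$ ground state of such a trap with frequency $\omega$, the golden rule gives a spin-flip rate of order $\omega\,e^{-2\Omega/\omega}$ \cite{sukumar,gov}. Inserting the larger frequency $\omega_z$ gives about $10^{-4}$~s$^{-1}$ for design A and far less for B and C. This is an estimate rather than a bound, and it omits collisions.

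The trap is shallow. For $\chi=\pi/40$, Eq.~(\ref{eq:trace}) gives a barrier $\varepsilon\approx0.19\,\omega_d$ in the midplane near $\rho=0.55\,r_0$. The depth of design A is therefore at most about $0.9~\mu$K, and the gas must be cooled before loading. Equation (\ref{eq:IP}) suggests a loading route. At $\psi=0$ the drive is simply an axially polarised dressing field resonant at $r_0$, and the atoms can be held axially by a light sheet or a slow modulation. Raising $\psi$ to $\pi/4$ at fixed $\Delta$ and $\Omega$ builds up the axial confinement without closing the gap. We have not analysed the dynamics of this transfer.

The steps need not be sharp. In the frame that rotates about $\mathbf e_z$ by the angle $\Theta(t)=\int_0^tf\,dt'$, the drive appears only as the direction of a transverse field of magnitude $\alpha\rho$. A change $\delta\Theta$ that vanishes at the ends of the period therefore alters the one-period rotation by an angle of at most $\alpha\rho\int|\delta\Theta|\,dt$. Replacing an edge of height $D$ by a centred linear ramp of duration $\tau_r$ contributes $D\tau_r^2/24$ to the integral. The four heights add up to $4f_1$, so
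\begin{equation}
|\delta\varepsilon|\,T\le\alpha\rho f_1\tau_r^2/6 .
\end{equation}
For design A with $\tau_r=100$~ns, the change near the ring is at most 1\% of $\Omega$.

The floor of the ring is insensitive to errors in the fields. Let the static field be an arbitrary $\mathbf b_0(\mathbf r)$ and the drive be $f(t)\lambda(\mathbf r)\mathbf e(\mathbf r)$, with $\mathbf e$ a unit vector. This form assumes that all components of the drive follow the same waveform. Then $\varepsilon$ depends on position only through $|\mathbf b_0\times\mathbf e|$, $\mathbf b_0\cdot\mathbf e$ and $\lambda$. For $\psi=\pi/4$ and $\lambda=1$ it has a nondegenerate minimum in the first two variables, at $(\Delta,0)$. Small smooth errors in $\mathbf b_0$ and $\mathbf e$ thus deform the ring but leave its magnetic energy at exactly $F\hbar\Omega$.

For the third variable we use the first-order shift $\delta\varepsilon=\langle\mathbf n\cdot\delta\mathbf b\rangle$. Equation (\ref{eq:n}) gives
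\begin{equation}
\frac{\partial\varepsilon}{\partial\lambda}=\langle fn_z\rangle=\frac1T\sum_j(-1)^{j-1}\sin2\psi_j=0 .
\end{equation}
An uneven drive amplitude therefore affects the floor only at second order, whereas the floor of the TAAP rings above is proportional to the rf amplitude. The gravitational energy of a tilted ring is not removed in this way.

\section{Rotation}
\label{sec:rotation}

Sherlock \emph{et al.} levelled and stirred their ring by adjusting the rf polarisation \cite{sherlock}. The corresponding control here is a weak horizontal field that follows the precession of the trapped spin,
\begin{equation}
\delta\mathbf b(t)=b_\perp\cos\Lambda(t)\,(\cos\theta,\sin\theta,0),
\end{equation}
written in laboratory axes. For small $\chi$ it is close to a sinusoid at $2\omega_d$. Its local radial and azimuthal components are proportional to $\cos(\varphi-\theta)$ and $-\sin(\varphi-\theta)$. Over each step $\cos\Lambda\sin\Lambda$ averages to zero and $\cos^2\Lambda$ to $1/2$. Equation (\ref{eq:n}) then gives, to first order in $b_\perp$,
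\begin{equation}
\delta U=F\hbar\langle\mathbf n\cdot\delta\mathbf b\rangle=-\tfrac12F\hbar b_\perp\sin(\varphi-\theta).
\end{equation}

With $\theta$ fixed, this cancels the gravitational potential of a ring tilted by a small angle $\gamma$ when $b_\perp=2Mgr_0\gamma/F\hbar$. For design A, a tilt of $2^\circ$ as reported in Ref.~\cite{sherlock} calls for about 2~mG. If $\theta$ is advanced slowly, the minimum of $\delta U$ travels around the ring and exerts a torque on the atoms. Turning the field off restores the axial symmetry, and the angular momentum is then conserved.

\section{Conclusion and Outlook}
\label{sec:outlook}

A four-step axial drive turns a quadrupole field into a stationary ring trap whose radius, gap and frequencies are known exactly. In the limit of a small gap its confinement is the strongest possible for a ring opened from a quasienergy crossing by uniform fields. It dispenses with the intermediate timescale of the TAAP, and at equal safety margins it is tighter than the optimal TAAP by $(K/2)^{1/3}$. With an existing quadrupole gradient it should give kilohertz confinement in both directions at a radius of 10~$\mu$m, without light.

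These are single-atom predictions and await an experimental test. Collisional losses in the driven state and the dynamics of loading remain to be studied. If both prove manageable, the trap would be well suited to one-dimensional gases on a closed loop.

\appendix

\section{Proof of confinement}

We derive Eq.~(\ref{eq:lifetime}) by carrying out the high-order Born-Oppenheimer expansion \cite{hagedorn} in the space of time-periodic spinors \cite{sambe}. Time is measured in units of $1/\omega_d$, length in $r_0$ and energy in $\hbar\omega_d$.

The Hamiltonian conserves the total angular momentum about the axis. We write $\Psi=\rho^{-1/2}e^{i(\ell-F_z)\varphi}\phi(\mathbf x,t)$, with $\mathbf x=(\rho,z)$ and $\ell-F$ an integer. The operator $H-i\partial_t$ then becomes
\begin{equation}
\mathcal K=-i\partial_t+H_s(\mathbf x,t)-\frac{\xi^2}{2}\nabla_{\mathbf x}^2+\xi^2\,\frac{(\ell-F_z)^2-\frac14}{2\rho^2}.
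\end{equation}
The Zeeman and gravitational energy $H_s$ does not depend on $\xi$ and is affine in position. Thus $H_s(\mathbf x,t)=H_s(\mathbf x_0,t)+(\mathbf x-\mathbf x_0)\cdot\mathbf V$, where $\mathbf x_0$ is the minimum of $U$ and $\mathbf V$ is a pair of constant matrices.

On periodic spinors, $\mathcal K_0=-i\partial_t+H_s(\mathbf x_0,t)$ has the eigenvalues $m\varepsilon(\mathbf x_0)+k$ with integer $k$, apart from a gravitational constant. Since $0<2F\varepsilon(\mathbf x_0)<1$, the eigenvalue $E_0$ with $m=F$ and $k=0$ is simple and isolated. Let $v(t)$ be its normalised eigenfunction, and let $\mathcal G$ be the bounded inverse of $\mathcal K_0-E_0$ on the complement of $v$, with $\mathcal Gv=0$. The eigenvalue that continues $E_0$ to nearby points is $U(\mathbf x)$. Perturbation theory therefore gives, for any vector $\mathbf y$,
\begin{equation}
\langle v|\mathbf V|v\rangle=0,\qquad
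-\langle v|(\mathbf y\!\cdot\!\mathbf V)\,\mathcal G\,(\mathbf y\!\cdot\!\mathbf V)|v\rangle=\tfrac12\mathbf y\cdot U''\mathbf y ,
\label{eq:pt}
\end{equation}
where the inner product includes the time average and $U''$ is the positive Hessian at $\mathbf x_0$.

Put $\mathbf x=\mathbf x_0+\xi^{1/2}\mathbf y$. Expanding the centrifugal term,
\begin{equation}
\mathcal K=\mathcal K_0+\xi^{1/2}\,\mathbf y\cdot\mathbf V-\frac\xi2\nabla_{\mathbf y}^2+\sum_{k\ge4}\xi^{k/2}W_k(\mathbf y),
\end{equation}
where each $W_k$ is a matrix polynomial. We seek formal series $\phi=\sum_n\xi^{n/2}\phi_n$ and $E=\sum_n\xi^{n/2}E_n$, with $E_1=0$, that solve $\mathcal K\phi=E\phi$. The equation of order $n$ is
\begin{align}
(\mathcal K_0-E_0)\phi_n={}&-\mathbf y\cdot\mathbf V\phi_{n-1}+\tfrac12\nabla_{\mathbf y}^2\phi_{n-2}\nonumber\\
&-\sum_{k\ge4}W_k\phi_{n-k}+\sum_{k\ge2}E_k\phi_{n-k}.
\label{eq:order}
\end{align}

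Split $\phi_n=g_n(\mathbf y)v+\phi_n^\perp$. Applying $\mathcal G$ to Eq.~(\ref{eq:order}) fixes $\phi_n^\perp$ in terms of lower orders. The component along $v$ holds automatically for $n=0$ and $n=1$, by Eq.~(\ref{eq:pt}). At order $n+2$ we insert the expression for $\phi_{n+1}^\perp$, in which $g_n$ appears only through $-\mathcal G(\mathbf y\cdot\mathbf V)v\,g_n$. With $H_{\rm osc}=-\frac12\nabla_{\mathbf y}^2+\frac12\mathbf y\cdot U''\mathbf y$, the component along $v$ reads $H_{\rm osc}g_0=E_2g_0$ for $n=0$, and
\begin{equation}
(H_{\rm osc}-E_2)g_n=E_{n+2}\,g_0+h_n
\label{eq:osc}
\end{equation}
for $n\ge1$. The source $h_n$ involves only $\phi_0,\dots,\phi_{n-1}$, $\phi_n^\perp$ and $E_2,\dots,E_{n+1}$.

Take $g_0$ to be the Gaussian ground state of $H_{\rm osc}$, which is nondegenerate. By induction $h_n$ is a polynomial times $g_0$, and so is a finite sum of oscillator eigenfunctions. Choose $E_{n+2}$ to make the right side of Eq.~(\ref{eq:osc}) orthogonal to $g_0$. The solution $g_n$ then exists and has the same form. Every $\phi_n$ is therefore $g_0$ times a polynomial in $\mathbf y$. Its coefficients lie in the domain of $\mathcal K_0$, so they are periodic and absolutely continuous in time.

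Truncate both series at $n=2\nu-1$, and multiply the first by a smooth cutoff that equals 1 near $\mathbf x_0$ and vanishes outside a fixed small disc. Call the result $\phi^{(\nu)}$. In $(\mathcal K-E)\phi^{(\nu)}$ all orders below $\xi^\nu$ cancel. The other terms, including the Taylor remainder of the centrifugal energy, are bounded by $\xi^\nu$ times a polynomial times $g_0$, with coefficients that are square integrable in time. Terms from derivatives of the cutoff are exponentially small in $1/\xi$. The residual thus has norm $O(\xi^\nu)$ over one period, while $\phi^{(\nu)}=g_0v+O(\xi^{1/2})$ uniformly in time.

The exact evolution is unitary, so replacing $E$ by its real part leaves a residual of the same order: indeed $|\mathrm{Im}\,E|\,\|\phi^{(\nu)}\|\le\|(\mathcal K-E)\phi^{(\nu)}\|$ because $\mathcal K$ is symmetric. Let $\Psi_\nu$ be the corresponding three-dimensional state, normalised at $t=0$. By Duhamel's formula, $\|\Psi(t)-e^{-iEt}\Psi_\nu(t)\|$ is at most the time integral of the norm of the residual. Each period contributes $O(\xi^\nu)$, which proves Eq.~(\ref{eq:lifetime}).

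\end{document}
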